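\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\of}{\mathcal{O}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\W}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title[The Borisov--Fatighenti surfaces without a computer]
{A computer-free construction of the Borisov--Fatighenti surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Borisov and Fatighenti that certain
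linear sections of $\Gr(3,6)$ have smooth $C_{14}$ quotients of general type
with $p_g=q=0$, $K^2=3$ and fundamental group $C_{14}$. The two computer
calculations in the original proof are replaced by an observation on symmetric
$3\times 3$ matrices and a counting argument modulo $7$. We also check by hand
that the family has four moduli.
\end{abstract}
\maketitle

\section{Introduction}

Surfaces of general type with $p_g=q=0$ are hard to come by. A classical way to
find them, which goes back to Godeaux, is to divide a complete intersection by
a finite group. The invariants of the quotient are easy to predict, and the
real work lies in showing that some invariant complete intersection is smooth
and has no points with nontrivial stabilizer. When the group is large, each
equation moves in a small linear system with a large base locus, where
Bertini's theorem gives no information.

\medskip
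Borisov and Fatighenti \cite[Theorem 2.2]{BF} used this method to obtain
surfaces with $K^2=3$ and cyclic fundamental group $C_{14}$. They cut the
Grassmannian $\Gr(3,6)$ by seven hyperplanes, each of which moves only in a
pencil. Quotients by $C_7$ of linear sections of $\Gr(2,7)$ and $\Gr(3,6)$ had
been studied before by Fatighenti \cite{Fa}, and a related family of $C_{13}$
quotients was found later in \cite{BBF}. A singular member of the $C_{14}$
family is the starting point in \cite{BF} for computing equations of fake
projective planes. Those computations are separate from the theorem, and we do
not revisit them.

\medskip
{\bf Removing the computer from the proof.}
In \cite{BF}, smoothness is checked by machine from the $7\times7$ minors of a
Jacobian matrix in each of twenty charts. A second machine calculation shows
that the involution in $C_{14}$ has no fixed points. The authors ask for an
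argument that avoids these calculations, and we are not aware of one in the
literature.

\medskip
We treat the involution by specializing the hyperplanes, after which the
problem is to see that a symmetric matrix with vanishing principal minors of
sizes one and two is zero. For smoothness, we show that the total space of the
family is smooth. Because of the involution, a singular point of the total
space would produce two degenerate alternating $3$-tensors with no $C_7$ weight
in common. One combinatorial lemma shows that each of them needs at least four
weights, and there are only seven. No minor of the Jacobian matrix is computed,
and no smooth member has to be exhibited.

\medskip
The construction, the outline of the calculation of the invariants, and the
argument that $C_7$ acts freely are taken from \cite{BF}. Passing to the total
space is the usual proof of Bertini's theorem. The description of Lagrangian
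subspaces by symmetric matrices and the geometry of degenerate trivectors are
classical; see \cite[Section 2]{IR}. Our last step has the shape of an
uncertainty principle for $\Z/7$, as in \cite{Tao}, although that result is not
used.

\medskip
Section \ref{sec.2} recalls the family and reduces the theorem to freeness and
smoothness. These are proved in Sections \ref{sec.3} and \ref{sec.4}, which
completes the proof. Section \ref{sec.5} is a complement on the number of
moduli, and Section \ref{sec.6} raises two questions.

\section{The family of surfaces and its invariants}\label{sec.2}

Let $V=\C^6$ have coordinates $x_1,\ldots,x_6$, with subscripts regarded as the
nonzero elements of $\Z/7$. Let $G=\Gr(3,V)\subset\PP(\W^3V)$, with Pl\"ucker
coordinates $x_{abc}=x_a\wedge x_b\wedge x_c$. A generator $\rho$ of $C_7$
multiplies $x_a$ by $\varepsilon^a$, for a fixed primitive seventh root of
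unity $\varepsilon$, so $x_{abc}$ has \emph{weight} $a+b+c\in\Z/7$. The
symplectic form
$$\omega=x_1\wedge x_6+x_2\wedge x_5+x_4\wedge x_3$$
is preserved by $\rho$. We have $\W^3V^\vee=U_6\oplus U_{14}$, where
$U_6=V^\vee\wedge\omega$ and $U_{14}$ is the kernel of contraction with
$\omega^{-1}$. Let $\iota$ be the involution which is $-1$ on $U_6$ and $1$ on
$U_{14}$. We use the same letter for its transpose on $\W^3V$.

\medskip
This involution is easy to write down in any symplectic basis
$e_1,f_1,e_2,f_2,e_3,f_3$ of $V$. Let $y_1,y_1',y_2,y_2',y_3,y_3'$ be the dual
basis, so that $\omega=\omega_1+\omega_2+\omega_3$ with
$\omega_k=y_k\wedge y_k'$. The eight monomials with one factor from each pair
$\{y_k,y_k'\}$ lie in $U_{14}$; we call them \emph{principal}. If
$\{j,k,l\}=\{1,2,3\}$ and $y\in\{y_j,y_j'\}$, then
$y\wedge(\omega_k+\omega_l)\in U_6$ and $y\wedge(\omega_k-\omega_l)\in U_{14}$.
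Thus $\iota$ fixes the principal monomials and sends $y\wedge\omega_k$ to
$-y\wedge\omega_l$. Dually,
\begin{equation}\label{iota}
\iota(e_1\wedge e_2\wedge e_3)=e_1\wedge e_2\wedge e_3,\qquad
\iota(e_1\wedge e_2\wedge f_2)=-e_1\wedge e_3\wedge f_3 .
\end{equation}
Every $E\in G$ equals $\langle e_1,e_2,e_3\rangle$ or
$\langle e_1,e_2,f_2\rangle$ in some symplectic basis, according to whether
$\omega|_E$ has rank $0$ or $2$. Hence $\iota$ preserves $G$, acts on it by
$E\mapsto E^\perp$, and fixes exactly the Lagrangian subspaces. It commutes
with $\rho$, and together they generate $C_{14}$.

\medskip
For $i\neq0$ we have
$x_i\wedge x_{6i}+x_{2i}\wedge x_{5i}+x_{4i}\wedge x_{3i}=\pm\omega$, so
$\iota$ exchanges $x_{i,2i,5i}$ and $x_{i,3i,4i}$. The weight $i$ part $\mH_i$
of $U_{14}$ therefore has the following basis $m_i,n_i$.
\begin{center}
\begin{tabular}{@{}lll@{}}\toprule
 & $m_i$ & $n_i$\\ \midrule
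$i=0$ & $x_{124}$ & $x_{356}$\\
$i\neq0$ & $x_{4i,5i,6i}$ & $x_{i,2i,5i}+x_{i,3i,4i}$\\ \bottomrule
\end{tabular}
\end{center}
Up to sign, each of the twenty Pl\"ucker coordinates occurs exactly once here.
The principal ones are $m_0,\ldots,m_6$ and $n_0$.

\begin{definition}
For $p=(p_0,\ldots,p_6)\in\C^7$, put $H_i=m_i+p_in_i$ and let $W_p\subset G$ be
the subscheme given by $H_0=\cdots=H_6=0$.
\end{definition}

Since $\C^7$ is a dense open subset of $\prod_i\PP(\mH_i)$, a general $p$
amounts to a general choice of the hyperplanes $H_i\in\mH_i$. So the following
statement is \cite[Theorem 2.2]{BF}.

\begin{thm}\label{main}
For general $p$, the quotient $S=W_p/C_{14}$ is a smooth minimal surface of
general type with $p_g(S)=q(S)=0$, $K_S^2=3$ and $\pi_1(S)\cong C_{14}$.
\end{thm}

\begin{proof}
By Propositions \ref{free} and \ref{smooth} below, $W=W_p$ is a smooth surface
on which $C_{14}$ acts freely. The variety $G$ is simply connected, of
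dimension $9$ and degree $42$, with $K_G=\of_G(-6)$. Thus $K_W=\of_W(1)$, so
$K_S$ is ample and $K_S^2=42/14=3$.

The transverse intersections of $G$ with seven hyperplanes form a smooth proper
family over a connected base, so they are all diffeomorphic. A general one is
connected and simply connected by the Lefschetz hyperplane theorem. Hence so is
$W$, which gives $\pi_1(S)\cong C_{14}$ and $q(S)=0$.

By Kodaira vanishing and Serre duality, the numbers $\chi(\of_G(-k))$ for
$k=0,\ldots,7$ are $1,0,0,0,0,0,-1,-20$. The Koszul complex now yields
$$\chi(\of_W)=\sum_{k=0}^7(-1)^k\binom7k\chi(\of_G(-k))=1-7+20=14.$$
Therefore $\chi(\of_S)=1$ and $p_g(S)=0$.
\end{proof}

\section{Freeness of the action}\label{sec.3}

Let $B$ be the set of $p\in(\C^*)^7$ such that no point of $W_p$ is a
Lagrangian subspace.

\begin{proposition}\label{free}
The set $B$ is Zariski open and nonempty, and $C_{14}$ acts freely on $W_p$ for
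all $p\in B$.
\end{proposition}

\begin{proof}
Let $p\in B$. Then $\iota$ has no fixed points on $W_p$. The eigenvalues of
$\rho$ on $V$ are distinct, so its fixed points on $G$ are the coordinate
subspaces. At such a point exactly one Pl\"ucker coordinate $x_{abc}$ is
nonzero, and so $H_{a+b+c}$ does not vanish. Every nontrivial subgroup of
$C_{14}$ contains $\iota$ or $\rho$, hence the action is free.

\medskip
The Lagrangian Grassmannian is projective, so the $p\in\C^7$ for which $W_p$
misses it form an open set. It suffices to show that this set contains
$(1,0,\ldots,0)$. Suppose then that a Lagrangian subspace $E$ satisfies
\begin{equation}\label{special}
m_1=\cdots=m_6=0,\qquad x_{124}+x_{356}=0.
\end{equation}
It is a standard fact \cite[\S41]{Ar} that some principal coordinate of $E$ is
nonzero. Indeed, choose a maximal set $I$ of subscripts, with at most one from
each pair $\{k,-k\}$, such that the $x_a$ with $a\in I$ are independent on $E$.
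If $I$ missed a pair $\{k,-k\}$, the annihilator of $E$ in $V^\vee$ would
contain $x_k-\alpha$ and $x_{-k}-\beta$ for some
$\alpha,\beta\in\langle x_a:a\in I\rangle$. These two forms pair to $\pm1$
under $\omega^{-1}$, whereas the annihilator is Lagrangian.

By \eqref{special}, both $x_{124}$ and $x_{356}$ are therefore nonzero at $E$.
So $E$ is a graph
$$(x_6,x_5,x_3)=(x_1,x_2,x_4)\,M,$$
and the matrix $M$ is symmetric because $\omega|_E=0$. If we normalize
$x_{124}=1$, then $x_{356}=\pm\det M$, and $m_1,\ldots,m_6$ are, up to sign and
order, the principal minors $M_{kk}$ and $M_{kk}M_{ll}-M_{kl}^2$. Their
vanishing forces $M=0$, which contradicts $x_{356}\neq0$.
\end{proof}

\section{Smoothness: the key step}\label{sec.4}

Let $t$ be an element of $\W^3V$ or of $\W^3V^\vee$, with coordinates
$t_{abc}$. We call $t$ \emph{degenerate} if its contraction with some nonzero
$\xi$, in $V^\vee$ or $V$ respectively, vanishes:
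\begin{equation}\label{degenerate}
\sum_c t_{abc}\,\xi_c=0\qquad\text{for all }a,b.
\end{equation}
We say that $t$ has \emph{type} $J\subset\Z/7$ if, for all distinct nonzero
$a,b,c$,
$$t_{abc}\neq0\iff a+b+c\in J.$$
We will use the Cauchy--Davenport inequality \cite{Da} in the form
$|J-A|\geq\min(7,|J|+|A|-1)$, valid for all nonempty $J,A\subset\Z/7$. Here
$J-A$ is the set of differences.

\begin{lemma}\label{four}
If $t$ is nonzero, degenerate and of type $J$, then $|J|\geq4$.
\end{lemma}

\begin{proof}
Let $A=\{c:\xi_c\neq0\}$, a nonempty set of nonzero residues, and put
$A_s=A\cap(J-s)$ for $s\in\Z/7$. The pairs $\{a,b\}$ of distinct nonzero
residues with sum $s$ are
$$\{2s,6s\},\ \{3s,5s\}\quad\text{if }s\neq0,\qquad\qquad
\{1,6\},\ \{2,5\},\ \{3,4\}\quad\text{if }s=0.$$
For such a pair, the nonzero terms of \eqref{degenerate} are indexed by
$A_s\setminus\{a,b\}$, and there cannot be exactly one of them. This has two
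consequences.
\begin{itemize}
\item[(a)] We have $|A_s|\neq1$, since any given residue is avoided by one of
the pairs.
\item[(b)] If $|A_s|=2$, then the sum of its elements is $s$ or $5s$. Indeed,
either $A_s$ is one of the pairs, or it is disjoint from all of them and equals
$\{s,4s\}$.
\end{itemize}

Suppose that $|J|\leq3$. The set $A_s$ is nonempty exactly when $s\in J-A$, so
(a) gives
$$|J|\,|A|=\sum_s|A_s|\geq2\,|J-A|\geq2\min(7,|J|+|A|-1).$$
Thus $|J|\,|A|\geq14$ or $(|J|-2)(|A|-2)\geq2$. As $1\leq|A|\leq6$, in either
case $|J|=3$ and $|A|\geq4$. The complement $Z$ of $A$ in $\Z/7$ has therefore
at most three elements.

Let $\sigma$ be the sum of the elements of $J$. For $s\in J$ we can write
$J-s=\{0,c,d\}$ with $c+d=\sigma-3s$, and by (a) the set $A_s$ is empty or
equal to $\{c,d\}$. In the first case $J-s=Z$, which holds for at most one $s$.
In the second case (b) gives $\sigma-3s\in\{s,5s\}$, that is,
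$s\in\{2\sigma,\sigma\}$. Since $J$ has three elements with sum $\sigma$, we
conclude that $\sigma\neq0$ and
$$J=\{\sigma,2\sigma,5\sigma\},\qquad Z=J-5\sigma=\{0,3\sigma,4\sigma\}.$$
But then $A_\sigma=\{0,\sigma,4\sigma\}\setminus Z=\{\sigma\}$, contrary to
(a).
\end{proof}

\begin{proposition}\label{smooth}
The total space $\mW=\{H_0=\cdots=H_6=0\}\subset G\times B$ is smooth of
codimension $7$. Consequently, $W_p$ is a smooth surface for general $p$.
\end{proposition}

\begin{proof}
Suppose that a nontrivial relation $\sum c_i\,dH_i=0$ holds at a point
$(E,p)\in\mW$. Since $p\in B$, the subspace $E$ is not Lagrangian. In a
suitable symplectic basis,
$$E=\langle e_1,e_2,f_2\rangle,\qquad E^\perp=\langle e_1,e_3,f_3\rangle.$$
Put $z=e_1\wedge e_2\wedge f_2$. The $dp_i$ component of the relation says that
$c_i\,n_i(z)=0$, so the sets
$$J=\{i:c_i\neq0\},\qquad J'=\{i:n_i(z)\neq0\}$$
are disjoint. We will show that each has at least four elements, which is
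absurd.

\medskip
Consider first the $3$-form $h=\sum c_iH_i$. It is nonzero, and it has type $J$
because all $p_i$ are nonzero. We have $h(z)=0$, so the component of the
relation along $G$ says that $h$ vanishes on $\W^2E\wedge V$, the tangent space
at $z$ to the cone over $G$. Being $\iota$-invariant, $h$ also vanishes on the
tangent space $\W^2E^\perp\wedge V$ at $\iota z$. The kernel of the $2$-form
$h(e_1,\cdot,\cdot)$ thus contains the hyperplane $E+E^\perp$. An alternating
$2$-form of rank at most one is zero, so $h$ is degenerate. By Lemma
\ref{four}, $|J|\geq4$.

\medskip
Consider next the trivector $z^+=z+\iota z$. By \eqref{iota},
$$z^+=e_1\wedge(e_2\wedge f_2-e_3\wedge f_3).$$
It is nonzero, and it is degenerate because it does not involve $f_1$. Since
$H_i(z)=0$, its twenty coordinates are
\begin{gather*}
m_i(z^+)=-2p_i\,n_i(z)\quad(i\in\Z/7),\qquad n_0(z^+)=2n_0(z),\\
x_{i,2i,5i}(z^+)=x_{i,3i,4i}(z^+)=n_i(z)\quad(i\neq0).
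\end{gather*}
So $z^+$ has type $J'$, and $|J'|\geq4$ by Lemma \ref{four}. This proves the
first assertion.

\medskip
Each fiber $W_p$ of $\mW\to B$ is nonempty, being cut out by seven hyperplanes
in a projective variety of dimension nine. By generic smoothness
\cite[Corollary III.10.7]{Ha}, the general fiber is smooth of pure dimension
two.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{Counting the moduli}\label{sec.5}

After the theorem, \cite{BF} finds four moduli by a parameter count, supported
by a Macaulay2 calculation. We note that the Bott calculation made in
\cite[Lemma 2.4]{BF}, which we repeat, gives this directly once one takes
invariants.

\begin{proposition}
Let $p\in B$ be such that $W=W_p$ is a smooth surface, and let $S=W/C_{14}$.
Then $h^1(S,T_S)=4$ and the Kodaira--Spencer map $T_pB\to H^1(S,T_S)$ is
surjective.
\end{proposition}

\begin{proof}
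The homogeneous bundle $T_G(-k)$ has weight $(1,0,0\,|\,k,k,k-1)$. Adding
$(5,4,3,2,1,0)$ gives $(6,4,3,k+2,k+1,k-1)$. By Bott's theorem \cite{Bo}, the
bundle has no cohomology if this sequence has a repetition, and otherwise has
cohomology only in the degree given by the number of inversions. For
$0\leq k\leq7$ this leaves only $H^0(T_G)=\mathfrak{sl}(V)$ and $H^8(T_G(-6))$.
The Koszul complex then gives $H^0(T_G|_W)=\mathfrak{sl}(V)$ and
$H^1(T_G|_W)=0$. It also gives $H^0(\of_W(1))=\W^3V^\vee/L$, where
$L=\langle H_0,\ldots,H_6\rangle$, because line bundles on $G$ have no
cohomology in degrees $1,\ldots,8$. Since $W$ is of general type, $H^0(T_W)=0$.
The normal bundle sequence therefore yields the equivariant exact sequence
$$0\to\mathfrak{sl}(V)\to\Hom(L,\W^3V^\vee/L)\to H^1(W,T_W)\to0,$$
in which the surjection is the Kodaira--Spencer map for linear sections of $G$.

Now take $C_{14}$-invariants. On the left, the fixed part of $\iota$ is
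$\mathfrak{sp}(V)$ and that of $\rho$ consists of the diagonal matrices, so the
invariants have dimension three. In the middle we get
$\bigoplus_i\Hom(\C H_i,\mH_i/\C H_i)=T_pB$, of dimension seven. On the right
we get $H^1(S,T_S)$.
\end{proof}

\section{Further directions}\label{sec.6}

We close with two questions suggested by the proof.

\begin{itemize}
\item By Proposition \ref{smooth}, the $p\in B$ for which $W_p$ is not a smooth
surface are the critical values of a map $\mW\to B$ between smooth varieties.
Can this description locate, by hand, the member with $42$ points of type $A_2$
found in \cite[Section 3]{BF}?

\smallskip
\item The surfaces of \cite{BBF} are $C_{13}$ quotients of linear sections of
the octonionic projective plane. These sections are not complete intersections,
so our argument does not apply as it stands. Is there an analogue of Lemma
\ref{four} modulo $13$ that accounts for their smoothness?
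\end{itemize}

\end{document}
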